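# Fubini–Ragazzi lattices: permutability and completeness of the Bäcklund transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the discrete isothermally asymptotic (Fubini–Ragazzi) nets in line geometry and show that their Bäcklund transformation acts by reflections of the Plücker quadric. We prove the permutability theorem and give an algebraic formula for any number of transformations. The main result is that these transformations are complete. Any two Fubini–Ragazzi lattices on a rectangle of $M_1\times M_2$ faces are joined by a chain of $O(M_1+M_2)$ real Bäcklund transformations, and this order cannot be lowered. Consequently every such lattice is a piece of an explicit multi-soliton lattice built on the hyperbolic paraboloid.

## 1. Introduction

Isothermally asymptotic surfaces, studied by Fubini [10] and Ragazzi [16], form a classical integrable reduction of asymptotic nets. They include cubic surfaces, Kummer quartics and affine spheres, and are governed by the stationary modified Veselov–Novikov equation [9]. The permutability theorem for their transformations goes back to Ragazzi.

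Asymptotic lattices were introduced by Sauer [18], and their transformation theory is due to Doliwa [5] and Nieszporski [14]. Nieszporski [14, 15] also found the discrete Fubini–Ragazzi constraint, which is satisfied by the discrete affine spheres of Bobenko and Schief [1]. Doliwa, Nieszporski and Santini [6] presented a $6\times6$ Lax pair and a one-step Bäcklund transformation for these lattices. They proved permutability for the Bianchi lattices, but gave no such result in the Fubini–Ragazzi case. Later work has treated other classes, such as projective minimal lattices [13, 20] and applicable line congruences [3]. We know of no superposition formula for Fubini–Ragazzi lattices in the literature, although we have not been able to consult the thesis [15].

In this paper we extend the Fubini–Ragazzi theorem of [6] in three ways:

i) we give the constraint, the Lax pair and the transformation a projective meaning (Theorems 1 and 3);

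ii) we prove permutability and obtain the $n$-fold transform in closed form (Theorems 2, 4 and 5);

iii) we prove that on a finite rectangle the transformations produce *every* Fubini–Ragazzi lattice from any given one, in a number of steps of optimal order (Theorems 6 and 7).

Several tools are borrowed. The simple factors are those of Terng and Uhlenbeck [21], and the matrix identities behind Theorem 2 are of the kind used in Sakhnovich's generalized Darboux transformation [17]. Our flat connections are modelled on those of discrete isothermic nets (see [3]). For differential equations, completeness of Bäcklund transformations was studied by Ganzha and Tsarev [11], and dressing orbits by Burstall and Pedit [4]. Generators of rational loop groups were found in [8, 12]. Here we need a different statement, about truncated series and real poles, with a bound on the number of factors.

Section 2 describes the lattices in the Plücker quadric. Section 3 treats the transformations and their superposition, and Section 4 proves completeness. Two auxiliary lemmas are proved in the appendices.

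Throughout, $R$ is either $\mathbb Z^2$ or a rectangle of $M_1\times M_2$ faces. An edge is *interior* if it lies in two faces of $R$, and a vertex is interior if it lies in four. Subscripts in brackets denote shifts, and $\Delta_i u=u_{(i)}-u$. A hat marks a transformed object.

## 2. Fubini–Ragazzi lattices in the Plücker quadric

### 2.1. Asymptotic lattices

Equip $\mathbb V=\mathbb R^3\oplus\mathbb R^3$ with the form of signature $(3,3)$
$$\langle(c,t),(c',t')\rangle=c\cdot t'+c'\cdot t .$$
Lines of $\mathbb P^3$ correspond to null directions of $\mathbb V$. The line through $x\in\mathbb R^3$ with direction $d$ is represented by $(d,d\times x)$. Two lines meet exactly when their vectors are orthogonal, and a totally null plane represents a pencil of lines. A star denotes the adjoint, so that $\mathfrak p^*=\langle\mathfrak p,\cdot\rangle$. We abbreviate $\mathfrak p\mathfrak p^*$ to $\mathfrak p^2$.

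**Definition 1** (cf. [5]). An *asymptotic lattice* on $R$ assigns a null direction $[\mathfrak p_e]$ to each edge $e$ in such a way that:

i) the vectors of the edges at each vertex $v$ span a totally null plane $\Pi_v$;

ii) opposite sides of a face are not orthogonal.

*Remark 1.* The centre of the pencil $\Pi_v$ is the lattice point $x_v$, and its plane is the tangent plane. Condition ii) says that the faces are non-planar, which is the non-degeneracy assumed in [6]. It implies that the four sides of a face are linearly independent and span a subspace of signature $(2,2)$.

### 2.2. The Fubini–Ragazzi constraint

For a lattice in $\mathbb R^3$ one can normalize the vectors $W\parallel x_{(12)}-x_{(2)}$ and $Z\parallel x_{(12)}-x_{(1)}$ so that
$$\Delta_1W=\mathcal PZ,\qquad \Delta_2Z=\mathcal QW,\qquad H:=1-\mathcal{PQ}\ne0 .$$
Assuming $\mathcal{PQ}\neq0$, the constraint of [6, 14] reads
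$$\frac{\rho_{(12)}\rho}{\rho_{(1)}\rho_{(2)}}=\frac{H_{(2)}}{H_{(1)}},\qquad \rho=\frac{\mathcal P}{\mathcal Q}. \tag{1}$$
It is the symmetric reduction [7] of the linear system for $W$ and $Z$. We shall use the following reformulation.

**Definition 2.** A *system of weights* assigns to each ordered pair of faces $f,f'$ with a common edge $e$ an operator
$$\eta_{ff'}=w_{ff'}\,\mathfrak p_e^2,\qquad w_{f'f}=-w_{ff'}\neq0,$$
such that the four consecutive faces around each interior vertex satisfy
$$\eta_{f_1f_2}+\eta_{f_2f_3}+\eta_{f_3f_4}+\eta_{f_4f_1}=0. \tag{2}$$
A *Fubini–Ragazzi lattice* is an asymptotic lattice in $\mathbb P^3$ together with a system of weights.

**Theorem 1.** *Let $M_1,M_2\ge2$, and let $x$ be an asymptotic lattice in $\mathbb R^3$ with $\mathcal{PQ}\ne0$. The following are equivalent:*

*i) the constraint (1) holds;*

*ii) the lattice admits a system of weights;*

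*iii) for each face with four interior corners, the eight other edges at these corners belong to a quadratic line complex which contains no side of the face.*

*The weights are then unique up to a common constant factor.*

*Proof.* The edges at $x_{(12)}$ have the directions $W$, $Z$, $W+\mathcal PZ$ and $Z+\mathcal QW$. Their Plücker vectors obey the same linear relations. Let $u$ be the weight for crossing the edge $W$ upwards, and $-v$ the weight for crossing the edge $Z$ to the right. Condition (2) becomes the identity of symmetric tensors
$$u_{(1)}(W+\mathcal PZ)^2+v_{(2)}(Z+\mathcal QW)^2=uW^2+vZ^2 .$$
Comparing coefficients, this is equivalent to $u=Hu_{(1)}$, $v=Hv_{(2)}$ and $v=-\rho u$. Elimination of $v$ leaves
$$u_{(1)}=\frac uH,\qquad u_{(2)}=\frac{\rho\,u}{H\rho_{(2)}} .$$
The compatibility condition of this pair is (1). This proves i) $\Leftrightarrow$ ii) and the uniqueness.

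At an interior vertex the four lines are distinct. Their squares therefore satisfy exactly one linear relation, and none of its coefficients vanishes. Weights exist exactly when these local relations can be scaled consistently around each face $f$ with four interior corners.

Let $\mathfrak p,\mathfrak p'$ be the sides of $f$ at a corner, and let $w,w'$ be the local weights for leaving $f$ across them. Let $q$ be a nonzero quadratic form on the pencil which vanishes on the two other edges. Applying $q$ to the local relation gives $w\,q(\mathfrak p)=w'q(\mathfrak p')$. Hence consistency around $f$ means that the four forms $q$ can be scaled to agree on the four sides. Since the sides are linearly independent, this happens exactly when the scaled forms are restrictions of one quadratic form on $\mathbb V$. That is iii). ∎

*Remark 2.* Condition iii) is an instance of Carnot's theorem, whose relation to the discrete CKP equation was found by Schief [19]. Definition 2 is slightly more general than (1), since it allows points at infinity and vertices with $\mathcal P=\mathcal Q=0$.

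### 2.3. The linear problem

For a $\mathbb V$-valued function $\psi$ on the faces consider the system
$$\psi_{f'}=\Gamma_{ff'}(\lambda)\,\psi_f,\qquad \Gamma_{ff'}(\lambda)=1+\lambda^{-1}\eta_{ff'} . \tag{3}$$
The edges at a vertex are mutually orthogonal. Hence the product of the four operators $\Gamma$ around it equals $1+\lambda^{-1}\sum\eta$. For any $\lambda\ne0$, system (3) is therefore compatible if and only if (2) holds.

Put $g^\dagger(\lambda)=g(-\lambda)^*$. Since $\eta^2=0$, we have $\Gamma^\dagger\Gamma=1$. Let $\mathcal G$ be the group of formal power series $g(\lambda)$ with coefficients in $\operatorname{End}\mathbb V$ such that $g^\dagger g=1$. Rational functions regular at $\lambda=0$ are identified with their Taylor series.

**Definition 3.** A *dressing* from a Fubini–Ragazzi lattice $x$ to another one $\hat x$ is a family $g_f\in\mathcal G$ such that
$$g_{f'}\Gamma_{ff'}=\hat\Gamma_{ff'}\,g_f \tag{4}$$
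and $g_f(0)$ maps each side of $f$ to the corresponding edge of $\hat x$.

Dressings can be composed and inverted.

## 3. Bäcklund transformations and their superposition

### 3.1. The vectorial transformation

**Theorem 2.** *Let $x$ be a Fubini–Ragazzi lattice, and let $\Lambda$ be a real $n\times n$ matrix which has no eigenvalue in common with $-\Lambda$. Suppose that the maps $\Psi_f:\mathbb R^n\to\mathbb V$ satisfy*
$$(\Psi_{f'}-\Psi_f)\Lambda=\eta_{ff'}\Psi_f .$$
*Let $\Omega_f$ be the unique, symmetric, solution of*
$$\Lambda^T\Omega+\Omega\Lambda=\Psi^*\Psi, \tag{5}$$
*and assume that it is invertible on every face. Put*
$$g_f(\lambda)=1-\Psi_f\,\Omega_f^{-1}(\lambda+\Lambda^T)^{-1}\Psi_f^* . \tag{6}$$
*Then the lines $[g_f(0)\mathfrak p_e]$, $e\subset f$, form a Fubini–Ragazzi lattice $\hat x$ with weights*
$$\hat\eta_{ff'}=w_{ff'}\,\big(g_{f'}(0)\mathfrak p_e\big)\big(g_f(0)\mathfrak p_e\big)^*,$$
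*and $g$ is a dressing from $x$ to $\hat x$.*

*Proof.* Substituting $\Psi^*\Psi=(\lambda+\Lambda^T)\Omega+\Omega(\Lambda-\lambda)$ into $gg^\dagger$ gives $gg^\dagger=1$. In particular $g_f(0)$ is an isometry.

Fix neighbouring faces $f,f'$ with common edge $\mathfrak p$ and weight $w$, and mark the values on $f'$ by primes. Introduce the row vector $\xi=w\,\mathfrak p^*\Psi\Lambda^{-1}$. Then
$$\Psi'=\Psi+\mathfrak p\,\xi,\qquad \Omega'=\Omega+w^{-1}\xi^T\xi,$$
where the second equation follows from the first by uniqueness in (5). The two images of $\mathfrak p$ are
$$\hat{\mathfrak p}=g(0)\mathfrak p=\mathfrak p-w^{-1}\Psi\Omega^{-1}\xi^T,\qquad 
\hat{\mathfrak p}'=g'(0)\mathfrak p=\mathfrak p-w^{-1}\Psi'\Omega'^{-1}\xi^T .$$
We have $\Psi'-\Psi\Omega^{-1}\Omega'=\hat{\mathfrak p}\,\xi$ and $\Psi'\Omega'^{-1}\Omega-\Psi=\hat{\mathfrak p}'\xi$, that is,
$$\Psi'\Omega'^{-1}-\Psi\Omega^{-1}=\hat{\mathfrak p}\,\xi\,\Omega'^{-1}=\hat{\mathfrak p}'\,\xi\,\Omega^{-1}. \tag{7}$$
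Thus $\hat{\mathfrak p}$ and $\hat{\mathfrak p}'$ are proportional (for $\xi=0$ both equal $\mathfrak p$), and the new edges are well defined.

Let $v$ be an end of the edge and $\mathfrak q\in\Pi_v$. Then $\Psi'^*\mathfrak q=\Psi^*\mathfrak q$, so by (7) the difference $g'(0)\mathfrak q-g(0)\mathfrak q$ is a multiple of $\hat{\mathfrak p}$. Hence $g'(0)\Pi_v=g(0)\Pi_v$. This gives condition i) of Definition 1. Condition ii) is preserved because $g(0)$ is an isometry.

It remains to prove (4). Equation (5) gives
$$\hat{\mathfrak p}^*\Psi=-w^{-1}\xi\,\Omega^{-1}\Lambda^T\Omega, \tag{8}$$
and therefore
$$\hat{\mathfrak p}^*g=\mathfrak p^*-\lambda w^{-1}\xi\,\Omega^{-1}(\lambda+\Lambda^T)^{-1}\Psi^* .$$
Moreover $\Psi'^*\Gamma=\Psi^*+\lambda^{-1}(\lambda+\Lambda^T)\xi^T\mathfrak p^*$. Using these formulas and (7), we find
$$\begin{aligned}
g'\Gamma&=1+\lambda^{-1}w\,\hat{\mathfrak p}'\mathfrak p^*-\Psi'\Omega'^{-1}(\lambda+\Lambda^T)^{-1}\Psi^*\\
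&=g+\lambda^{-1}w\,\hat{\mathfrak p}'\big(\mathfrak p^*-\lambda w^{-1}\xi\,\Omega^{-1}(\lambda+\Lambda^T)^{-1}\Psi^*\big)\\
&=(1+\lambda^{-1}w\,\hat{\mathfrak p}'\hat{\mathfrak p}^*)\,g .
\end{aligned}$$
This is (4). The new linear problem is gauge equivalent to (3), so it is compatible, and $\hat\eta$ satisfies (2). ∎

### 3.2. The elementary transformation

For $n=1$ the data are a real number $a\ne0$ and a nowhere null solution $\psi$ of (3) at $\lambda=a$. Formula (6) reduces to the *simple factor*
$$s_{\psi,a}(\lambda)=1-\frac{2a}{\lambda+a}\,\pi_\psi,\qquad \pi_\psi=\frac{\psi\psi^*}{\langle\psi,\psi\rangle}.$$
The sides of each face $f$ are thus reflected in $\psi_f$. We call this the *Bäcklund transformation* with parameter $a$.

By (7) and (8), $\psi/\Omega$ solves the new linear problem at $\lambda=-a$. Since $s_{\psi,-a}=s_{\psi,a}^{-1}$, the inverse transformation is a Bäcklund transformation with parameter $-a$.

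We now compare this with [6, section 3.2]. There the normal $N$ satisfies
$$\Delta_1x=N_{(1)}\times N,\qquad \Delta_2x=N\times N_{(2)},\qquad N_{(12)}+N=F(N_{(1)}+N_{(2)}).$$
Given a scalar solution $\Theta$ of the last equation, one solves
$$\Delta_1y=\Theta_{(1)}N-\Theta N_{(1)},\qquad \Delta_2y=\Theta N_{(2)}-\Theta_{(2)}N, \tag{9}$$
and sets $\hat x=x+\Theta^{-1}y\times N$. Write $y=\beta^1N_{(1)}+\beta^2N_{(2)}+\beta^3N$. On each face define $c\in\mathbb R^3$ by requiring $\Theta=c\cdot N$ at its four corners. The $6\times6$ system of [6] consists of the equations for $\Theta$ and $y$ together with
$$\Theta_{(11)}-c\cdot N_{(11)}=\zeta\Big(\frac{\beta^1}{QF^2}\Big)_{(1)},\qquad 
\Theta_{(22)}-c\cdot N_{(22)}=\zeta\Big(\frac{\beta^2}{PF^2}\Big)_{(2)} . \tag{10}$$
Here $P,Q,\zeta$ are nonvanishing functions determined by the lattice, $\zeta$ up to a constant factor. The theorem of [6] states that this system is compatible and that $\hat x$ satisfies (1).

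**Theorem 3.** *Wherever both are defined, the transformation of [6] coincides with the Bäcklund transformation above. The parameter $a$ is inversely proportional to the constant factor in $\zeta$.*

*Proof.* By (9), the vector $t=y+c\times x$ takes the same value at the four corners of a face. Put $\psi=(c,t)$. For a side $\mathfrak p=(d,d\times x)$ we have $\langle\mathfrak p,\psi\rangle=d\cdot y$. The jump of $c$ across this side is orthogonal to the normals at both its ends, so $\psi_{f'}-\psi_f=\kappa\,\mathfrak p$ for a scalar $\kappa$.

Take $d=N_{(1)}\times N_{(12)}$ and put $\delta=d\cdot N_{(11)}\neq0$. Then
$$\Theta_{(11)}-c\cdot N_{(11)}=\kappa\delta,\qquad \langle\mathfrak p,\psi\rangle=\beta^1_{(1)}\delta .$$
So the first equation of (10) says that $\kappa=\omega\langle\mathfrak p,\psi\rangle$ with $\omega=\zeta/\big(\delta^2(QF^2)_{(1)}\big)$. The second equation is treated in the same way. The system therefore has the form (3), with $\omega$ in place of $w/\lambda$. As it is compatible, the numbers $\omega$ are weights, and Theorem 1 gives $\omega=w/a$ with a constant $a$.

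Finally, put the origin at a vertex, so that $\psi=(c,y)$. An edge $(d,0)$ at this vertex has $d\cdot N=0$. Its reflection is $(\hat d,-\sigma y)$, where $\sigma=(d\cdot y)/(c\cdot y)$ and $\hat d=d-\sigma c$. Since $\hat d\cdot y=0$ and $\hat d\cdot N=-\sigma\Theta$, we get $\hat d\times(\Theta^{-1}y\times N)=-\sigma y$. The reflected edges thus pass through $\hat x$. ∎

### 3.3. The permutability theorem

Let $\psi^1,\dots,\psi^n$ solve (3) at nonzero real values $a_1,\dots,a_n$, with $a_i+a_j\ne0$. For $I\subset\{1,\dots,n\}$ apply Theorem 2 to the columns $\psi^i$, $i\in I$, with $\Lambda=\operatorname{diag}(a_i)$. Then
$$\Omega^I=\left(\frac{\langle\psi^i,\psi^j\rangle}{a_i+a_j}\right)_{i,j\in I}.$$
When $\Omega^I$ is everywhere invertible, denote the resulting dressing and lattice by $g^I$ and $x^I$. They do not depend on any ordering of $I$.

**Theorem 4.** *Suppose that $x^I$ is defined and $j\notin I$. Then $\hat\psi=g^I(a_j)\psi^j$ solves the linear problem of $x^I$ at $\lambda=a_j$, and*
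$$\langle\hat\psi,\hat\psi\rangle=2a_j\,\frac{\det\Omega^{I\cup\{j\}}}{\det\Omega^I}.$$
*If this function has no zeros, then $g^{I\cup\{j\}}=s_{\hat\psi,a_j}\,g^I$. Hence $x^{I\cup\{j\}}$ is the Bäcklund transform of $x^I$ with parameter $a_j$.*

*Proof.* The first statement follows from (4). Equations (5) and (6) are invariant under the change of basis
$$(\Psi,\Lambda,\Omega)\mapsto(\Psi T,\;T^{-1}\Lambda T,\;T^T\Omega T).$$
Let $\Psi,\Lambda,\Omega$ be the data for $I$. To the data for $I\cup\{j\}$ apply
$$T=\begin{pmatrix}1&-u\\0&1\end{pmatrix},\qquad u=\Omega^{-1}(a_j+\Lambda)^{-1}\Psi^*\psi^j .$$
They become
$$(\Psi,\hat\psi),\qquad \begin{pmatrix}\Lambda&b\\0&a_j\end{pmatrix},\qquad \begin{pmatrix}\Omega&0\\0&\delta\end{pmatrix},$$
where $b$ is some column and $\delta=\det\Omega^{I\cup\{j\}}/\det\Omega^I$. Equation (5) now gives $2a_j\delta=\langle\hat\psi,\hat\psi\rangle$ and $\Omega b=\Psi^*\hat\psi$. Therefore
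$$g^{I\cup\{j\}}=g^I-\frac{\hat\psi\,\big(\hat\psi^*-b^T(\lambda+\Lambda)^{-1}\Psi^*\big)}{\delta\,(\lambda+a_j)}
=\Big(1-\frac{\hat\psi\hat\psi^*}{\delta\,(\lambda+a_j)}\Big)g^I=s_{\hat\psi,a_j}\,g^I. \qquad ∎$$

The lattices $x^I$ thus form an $n$-dimensional Bianchi cube. For even $n$ the points of the last lattice are given by a simple formula.

**Theorem 5.** *Let $n$ be even and suppose that $\hat x=x^{\{1,\dots,n\}}$ is defined. At a vertex $x\in\mathbb R^3$ write $\psi^i=(c^i,t^i)$ on any adjacent face, and put*
$$y^i=t^i-c^i\times x,\qquad \Xi_{ij}=\frac{a_j\,y^i\cdot c^j-a_i\,y^j\cdot c^i}{a_i+a_j}.$$
*The point $\hat x$ is finite if and only if the skew matrix $\Xi$ is invertible, and then*
$$\hat x=x+\frac12\sum_{i,j}(\Xi^{-1})_{ij}\;y^i\times y^j . \tag{11}$$

*Proof.* Move the origin to $x$. Then $\psi^i=(c^i,y^i)$ and $\Xi_{ij}=y^i\cdot c^j-a_i\Omega_{ij}$. The isometry $g(0)$ sends a line $(d,0)$ through $x$ to $(\hat d,\hat t)$, where
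$$\hat d=d-\sum_j\sigma_jc^j,\qquad \hat t=-\sum_j\sigma_jy^j,\qquad \sum_ja_i\Omega_{ij}\sigma_j=y^i\cdot d .$$
It follows that $y^i\cdot\hat d=-\sum_j\Xi_{ij}\sigma_j$. If $\Xi$ is invertible, then
$$\hat t=\sum_{i,j}y^i(\Xi^{-1})_{ij}\,(y^j\cdot\hat d)=\hat d\times\frac12\sum_{i,j}(\Xi^{-1})_{ij}\,y^i\times y^j ,$$
which proves (11).

If $\Xi\sigma=0$ with $\sigma\neq0$, then $d=\sum\sigma_jc^j$ satisfies $y^i\cdot d=a_i(\Omega\sigma)_i$. So $d\ne0$ and $\hat d=0$: a line through $x$ is sent to a line at infinity. By (5),
$$\det g(0)=\det(-\Omega^{-1}\Lambda^{-1}\Omega\Lambda)=1 .$$
Hence $g(0)$ preserves each family of maximal null subspaces, and maps the lines through $x$ to the lines through $\hat x$. Therefore $\hat x$ is at infinity. ∎

*Remark 3.* For $n=2$ we obtain
$$x^{\{1,2\}}=x-\frac{(a_1+a_2)\;y^1\times y^2}{a_2\,y^1\cdot c^2-a_1\,y^2\cdot c^1}.$$
In the superposition of general W-transformations [5, 14] the denominator is found by a summation and contains a free constant. Here it is algebraic, as for the Bianchi lattices in [6].

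## 4. Completeness of the Bäcklund transformations

From now on $R$ is a finite rectangle.

**Theorem 6.** *Let $x$ and $\tilde x$ be any two Fubini–Ragazzi lattices on $R$.*

*i) There is a chain of $n$ Bäcklund transformations taking $x$ into $\tilde x$, with $n$ even and*
$$n\le 243\,(M_1+M_2+3).$$
*The real parameters $a_i$ can be chosen with distinct squares and outside any given finite set.*

*ii) For such parameters, $\tilde x=x^{\{1,\dots,n\}}$ with suitable solutions $\psi^1,\dots,\psi^n$ of the linear problem of $x$.*

*iii) For every $x$ there is an $\tilde x$ which cannot be reached in fewer than $(M_1+M_2+2)/6$ steps.*

We first join the two lattices by a formal dressing. We then show that only finitely many of its coefficients matter, and reproduce these coefficients by simple factors.

### 4.1. Formal dressings

**Lemma 1.** *Any two Fubini–Ragazzi lattices on $R$ are related by a dressing $h$. On a given face $f_0$ one can arrange that $\det h_{f_0}(0)=1$.*

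*Proof.* By Lemma 3 of Appendix A we may assume that the lattices are defined on $\mathbb Z^2$. Label the faces by $(m_1,m_2)$. We solve (3) in formal Laurent series, and write $\operatorname{ord}$ for the lowest power of $\lambda$ which occurs.

*Step 1: a solution along one row.* Let $\mathfrak p_j$ be the left side of the $j$th face of a row, and $w_j$ the weight for crossing it to the right. The equations
$$u_j=\sum_{i<j}\lambda^{j-1-i}\,w_i\langle\mathfrak p_j,\mathfrak p_i\rangle\,u_i,\qquad u_0=1,$$
have a solution with $u_j\in\mathbb R[[\lambda]]$ for all $j\in\mathbb Z$. Indeed, at each order in $\lambda$ they form a first-order recursion in $j$ with the nonzero coefficient $w_{j-1}\langle\mathfrak p_j,\mathfrak p_{j-1}\rangle$. Put
$$\chi_j=\sum_{i\le j}\lambda^{-i}w_iu_i\,\mathfrak p_i .$$
Then $\langle\mathfrak p_j,\chi_{j-1}\rangle=\lambda^{1-j}u_j$, so $\chi$ is a nonzero solution of (3) along the row. Extend it to the plane using the compatibility of (3). A vertical step lowers the order by at most one. Hence, on every row, $\operatorname{ord}\chi_j\to+\infty$ as $j\to-\infty$.

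*Step 2: its leading term.* On any row there are arbitrarily negative $j$ with $\operatorname{ord}\chi_j<\operatorname{ord}\chi_{j-1}$. For such $j$ the leading coefficient of $\chi_j$ is a multiple of $\mathfrak p_j$. Since $\langle\mathfrak p_{j+1},\mathfrak p_j\rangle\ne0$, the next step lowers the order by exactly one, and the new leading coefficient is a multiple of $\mathfrak p_{j+1}$. By induction this holds along the whole row.

The left side of a face is orthogonal to its top and bottom sides. So no vertical step, upwards or downwards, lowers the order, and the order is constant in each column.

*Step 3: four solutions.* Repeat the construction in the four lattice directions and multiply by powers of $\lambda$. We obtain solutions $\chi^1,\dots,\chi^4$ of orders $-m_1,\ m_1,\ -m_2,\ m_2$. Their leading coefficients are nonzero multiples of the left, right, bottom and top sides of the face.

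Because $\Gamma^\dagger\Gamma=1$, the pairing of two solutions
$$(\chi,\chi')=\langle\chi(-\lambda),\chi'(\lambda)\rangle$$
does not depend on the face. If the sum of their orders is unbounded above, the pairing vanishes. Thus $(\chi^i,\chi^j)=0$ unless $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$. These two pairings have order zero by Definition 1 ii). Rescale $\chi^2$ and $\chi^4$ so that both equal $1$.

*Step 4: two more solutions.* Let $\mathcal L_f\subset\mathbb V[[\lambda]]$ consist of the series orthogonal, under the pairing, to $\chi^1_f,\dots,\chi^4_f$. When these four vectors are normalized to order zero, their Gram matrix is invertible over $\mathbb R[[\lambda]]$. So $\mathcal L_f$ is a direct complement to their span. Its constant terms fill the orthogonal complement of the four sides of $f$, which has signature $(1,1)$.

In particular $\lambda^{-1}\eta_{ff'}\chi$ has no pole for $\chi\in\mathcal L_f$. Hence $\Gamma_{ff'}\mathcal L_f\subset\mathcal L_{f'}$, and by symmetry equality holds. On one face choose a basis $\chi^5,\chi^6$ of $\mathcal L_f$ with Gram matrix $\operatorname{diag}(1,-1)$. The Gram–Schmidt process provides it, because $(\chi,\chi)$ is an even series, and an even series with positive constant term has an even square root. Extend $\chi^5,\chi^6$ by (3).

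*Step 5.* The fundamental solution $\Phi=(\chi^1,\dots,\chi^6)$ has the form
$$\Phi_f=U_f\operatorname{diag}(\lambda^{-m_1},\lambda^{m_1},\lambda^{-m_2},\lambda^{m_2},1,1),$$
with $U_f$ invertible over $\mathbb R[[\lambda]]$. Its Gram matrix is the same for every lattice. For two lattices put
$$h_f=\tilde\Phi_f\Phi_f^{-1}=\tilde U_fU_f^{-1}.$$
This series lies in $\mathcal G$ and satisfies (4). Its constant term maps sides to sides by Step 3. Changing the sign of $\chi^6$ changes the sign of $\det h_f(0)$. ∎

Fix a central face $f_0$. Every face is at most $r=\lfloor M_1/2\rfloor+\lfloor M_2/2\rfloor$ steps away from it. Put
$$\ell=2r+2\le M_1+M_2+2 .$$

**Lemma 2.** *If two dressings of the same lattice agree on $f_0$ modulo $\lambda^\ell$, then they lead to the same lattice, with the same weights.*

*Proof.* Their quotient $q$ is a dressing between the two resulting lattices, and $q_{f_0}=1+O(\lambda^\ell)$. Denote the weights of these lattices by $\eta$ and $\hat\eta$. If $q_f=1+O(\lambda^j)$ with $j\ge2$, then (4) gives
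$$q_{f'}=1+\lambda^{-1}(\hat\eta-\eta)-\lambda^{-2}\hat\eta\eta+O(\lambda^{j-2}).$$
The left-hand side has no pole. Therefore $\hat\eta_{ff'}=\eta_{ff'}$ and $q_{f'}=1+O(\lambda^{j-2})$. By induction $q_f=1+O(\lambda^2)$ on all faces. Hence all edges and all weights coincide. ∎

### 4.2. Proof of Theorem 6

Let $G$ be the real algebraic group of truncated series $g$ modulo $\lambda^\ell$ with $g^\dagger g=1$ and $\det g(0)=1$.

A *word* is a sequence $\gamma=((\psi_1,a_1),\dots,(\psi_n,a_n))$ of non-null vectors and nonzero real numbers. Put
$$\mu(\gamma)=s_{\psi_n,a_n}\cdots s_{\psi_1,a_1}\pmod{\lambda^\ell}.$$
A word prescribes a chain of Bäcklund transformations of a given lattice. At the $i$th step one uses the solution of the current linear problem at $\lambda=a_i$ which equals $\psi_i$ on $f_0$. The dressing of the whole chain equals $\mu(\gamma)$ on $f_0$ modulo $\lambda^\ell$.

Call the word *admissible* for the lattice if all these solutions are nowhere null. At each step this excludes the zeros of finitely many nonzero quadratic forms in $\psi_i$, which depend rationally on $a_i$ and the earlier data. Admissible words of a given length thus form an open dense semialgebraic set.

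Call a word of length $n_0=81\ell+6$ a *block*. By Lemma 4 of Appendix B, $\mu$ maps the blocks onto $G$. By Sard's theorem $\mu$ is a submersion at some block. Since $\mu$ is rational, it is a submersion on an open dense semialgebraic set of blocks, which we call *regular*.

*Construction of a chain.* Let $h$ be a dressing from $x$ to $\tilde x$ as in Lemma 1. Consider two subsets of $G$:

- the values $\mu(\gamma_1\gamma_2)$, where $\gamma_1,\gamma_2$ are regular blocks and the concatenation $\gamma_1\gamma_2$ is admissible for $x$;
- the values $\mu(\gamma_3)\,h_{f_0}$, where $\gamma_3$ is a regular block admissible for $\tilde x$.

Both are dense, by continuity and surjectivity of $\mu$. Both are semialgebraic, by the Tarski–Seidenberg theorem. A dense semialgebraic subset contains a dense open subset [2], so the two sets meet.

For a common element, Lemma 2 shows that the chain $\gamma_1\gamma_2$ from $x$ and the chain $\gamma_3$ from $\tilde x$ end at the same lattice. Reverse the order in $\gamma_3$ and change the signs of its parameters. By Section 3.2 this gives a block $\bar\gamma_3$ which undoes $\gamma_3$. It is regular, because $\mu(\bar\gamma_3)=\mu(\gamma_3)^{-1}$.

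Thus $\gamma=\gamma_1\gamma_2\bar\gamma_3$ is admissible for $x$, satisfies $\mu(\gamma)=h_{f_0}$ in $G$, and leads to $\tilde x$. Its length is even, and
$$3n_0\le243(M_1+M_2)+504 .$$

*Choice of the parameters.* Near $\gamma$ the fibre $\mu^{-1}(h_{f_0})$ is a manifold. Each of the three blocks is regular. By the implicit function theorem, any two blocks can therefore be varied freely within the fibre, with the third compensating.

An equation $a_i=\pm a_j$ with $i\neq j$, or $a_i=\text{const}$, involves at most two blocks. It therefore defines a nowhere dense subset of the fibre near $\gamma$. Choose a nearby word in the fibre which avoids the finitely many forbidden equations. It is still admissible, and by Lemma 2 it still leads to $\tilde x$. This proves i).

*The closed formula.* Suppose that the first $j-1$ steps have produced $x^I$ with dressing $g^I$, where $I=\{1,\dots,j-1\}$. Since $a_j\ne\pm a_i$ for $i\in I$, the operator $g^I(a_j)$ is finite and invertible. The solution used at step $j$ is therefore $g^I(a_j)\psi^j$ for some solution $\psi^j$ of the linear problem of $x$. By Theorem 4 this step produces $x^{I\cup\{j\}}$. Induction proves ii).

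*The lower bound.* For increasing sequences $\sigma(m_1)$ and $\tau(m_2)$, the points $(\sigma,\tau,\sigma\tau)$ form an asymptotic lattice whose coordinate polygons are straight. Weights which are constant along each of these lines satisfy (2). This gives a family of Fubini–Ragazzi lattices of dimension $M_1+M_2+2$.

A Bäcklund transformation depends rationally on six parameters, $[\psi_{f_0}]\in\mathbb P^5$ and $a$. The lattices reached from $x$ in at most $n$ steps therefore form a semialgebraic set of dimension at most $6n$. This proves iii). ∎

*Remark 4.* We have not tried to optimize the constant $243$. The theorem concerns finite rectangles, and the chain may have singularities if continued outside $R$.

### 4.3. The general Fubini–Ragazzi lattice

Take as the seed the lattice $x=(m_1,m_2,m_1m_2)$ on the hyperbolic paraboloid. Its lines $m_1=j$ and $m_2=j$ are
$$\mathfrak p^1_j=(0,1,j;\,0,j^2,-j),\qquad \mathfrak p^2_j=(1,0,j;\,-j^2,0,j).$$
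They satisfy
$$\langle\mathfrak p^1_i,\mathfrak p^1_j\rangle=-\langle\mathfrak p^2_i,\mathfrak p^2_j\rangle=(i-j)^2,\qquad \langle\mathfrak p^1_i,\mathfrak p^2_j\rangle=0 .$$
Use the weight $+1$ for crossing $\mathfrak p^1_j$ to the right and $-1$ for crossing $\mathfrak p^2_j$ upwards. Label each face by its lower left corner, and let $\nabla\mathfrak p_j=\mathfrak p_j-\mathfrak p_{j-1}$. For $\alpha=1,2$ define
$$E^\alpha(z)=z^{m_\alpha+1}\left(\frac{\mathfrak p^\alpha_{m_\alpha}}{z-1}-\frac{\nabla\mathfrak p^\alpha_{m_\alpha}}{(z-1)^2}+\frac{\nabla^2\mathfrak p^\alpha_{m_\alpha}}{(z-1)^3}\right).$$

**Theorem 7.** *Every Fubini–Ragazzi lattice in $\mathbb R^3$ on the rectangle $R$ is given by formula (11) with $x=(m_1,m_2,m_1m_2)$ and an even $n\le243(M_1+M_2+3)$. Each $\psi^i$ is a real-valued linear combination, with constant coefficients, of the six functions $E^\alpha(z)$, where $\alpha=1,2$ and $z$ runs over the roots of*
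$$a_i\,(z-1)^3=z(z+1). \tag{12}$$

*Proof.* Since $\nabla^3\mathfrak p^\alpha=0$, we have $E^\alpha=z^{m_\alpha+1}(z-1+\nabla)^{-1}\mathfrak p^\alpha_{m_\alpha}$. Hence
$$\nabla E^\alpha=z^{m_\alpha}\mathfrak p^\alpha_{m_\alpha},\qquad 
\langle\mathfrak p^\alpha_{m_\alpha},E^\alpha\rangle=\pm z^{m_\alpha}\frac{z(z+1)}{(z-1)^3},$$
with the upper sign for $\alpha=1$. Also $E^\alpha$ is orthogonal to the lines of the other family. So $E^\alpha(z)$ solves (3) at $\lambda=a_i$ whenever (12) holds.

For $a_i\neq0$ and $108a_i^2\ne1$, the three roots of (12) are distinct and different from $0$ and $1$. The second identity above then shows that the six solutions are independent. Apply Theorem 6, avoiding the values $108a_i^2=1$, and then Theorem 5. ∎

*Remark 5.* Theorem 7 applies in particular to the discrete affine spheres of [1], although the intermediate lattices of the chain need not be affine spheres.

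## Appendix A. Extension of Fubini–Ragazzi lattices

**Lemma 3.** *Every Fubini–Ragazzi lattice on a rectangle extends to $\mathbb Z^2$.*

*Proof.* It suffices to add one column on the right, since the other three borders are treated in the same way. Let $v_0,\dots,v_M$ be the vertices of the right border. Let $\mathfrak p_j$ be the horizontal edge ending at $v_j$, and $\mathfrak q_j$ the edge $v_{j-1}v_j$. For $0<j<M$ let $w_j$ be the weight for crossing $\mathfrak p_j$ upwards, and write
$$\mathfrak q_{j+1}=\alpha_j\mathfrak q_j+\beta_j\mathfrak p_j,\qquad \alpha_j\ne0 .$$

Choose nonzero weights $u_j$ for crossing $\mathfrak q_j$ to the right such that
$$\frac1{u_{j+1}}=\frac{\alpha_j^2}{u_j}-\frac{\beta_j^2}{w_j}.$$
This requires avoiding only finitely many values of $u_1$. The relation says that the left-hand side of
$$w_j\mathfrak p_j^2+u_{j+1}\mathfrak q_{j+1}^2-u_j\mathfrak q_j^2=w_j'\,\mathfrak p_j'^{\,2}$$
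has zero determinant as a symmetric tensor on $\Pi_{v_j}$. So this equation defines $\mathfrak p_j'\in\Pi_{v_j}$ and $w_j'$, and it is condition (2) at $v_j$.

A combination of the squares of two independent vectors, with nonzero coefficients, has rank two. Therefore $w_j'\ne0$, and $\mathfrak p'_j$ is proportional neither to $\mathfrak q_j$ nor to $\mathfrak q_{j+1}$. Put $\mathfrak p_0'=\mathfrak p_0$ and $\mathfrak p_M'=\mathfrak p_M$. Modulo $\mathfrak q_j$, the vectors $\mathfrak p'_{j-1},\mathfrak p'_j$ are nonzero multiples of $\mathfrak p_{j-1},\mathfrak p_j$. Hence $\langle\mathfrak p_{j-1}',\mathfrak p_j'\rangle\neq0$.

It remains to construct the new border. Choose a line $\mathfrak q_1'$ which meets $\mathfrak p_0'$ and $\mathfrak p_1'$ and is skew to $\mathfrak q_1$. Define
$$\mathfrak q_{j+1}'=\mathfrak q_j'-\frac{\langle\mathfrak q_j',\mathfrak p_{j+1}'\rangle}{\langle\mathfrak p_j',\mathfrak p_{j+1}'\rangle}\,\mathfrak p_j' .$$
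This line lies in the pencil of $\mathfrak q_j'$ and $\mathfrak p_j'$, and it meets $\mathfrak p'_{j+1}$. Modulo $\mathfrak p_j'$, the vectors $\mathfrak q'_{j+1},\mathfrak q_{j+1}$ are nonzero multiples of $\mathfrak q'_j,\mathfrak q_j$. By induction $\langle\mathfrak q_j',\mathfrak q_j\rangle\ne0$ for all $j$, so Definition 1 holds on the enlarged rectangle. ∎

## Appendix B. Products of simple factors

**Lemma 4.** *For even $\ell$, every element of $G$ is, modulo $\lambda^\ell$, a product of exactly $81\ell+6$ simple factors with real parameters.*

*Proof.* We first show that, for any odd polynomial $\theta(\lambda)$ and non-null $\psi$, the series $\exp(\theta\pi_\psi)$ is a product of $\ell$ simple factors modulo $\lambda^\ell$. With $b=1/a$, the factor $s_{\psi,a}$ is the identity on $\psi^\perp$ and multiplies $\psi$ by
$$\frac{\lambda-a}{\lambda+a}=-\exp\Big(-2\sum_{j\text{ odd}}\frac{b^j\lambda^j}{j}\Big).$$
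So we need $\ell$ nonzero real numbers with prescribed power sums of degrees $1,3,\dots,\ell-1$.

Let $b^0=(1,2,\dots,\ell/2)$. The Jacobian of these power sums in $\ell/2$ variables at $b^0$ is a nonzero multiple of a Vandermonde determinant. The $\ell$-tuples $(b,-b^0)$ with $b$ near $b^0$ therefore realize a neighbourhood of zero. Multiplying all entries by $t>0$ multiplies the sum of degree $j$ by $t^j$, so every value is realized.

Now let $g\in G$. By the Cartan–Dieudonné theorem, $g(0)$ is a product of an even number, at most six, of reflections $s_{\psi,a}(0)$. Trivial pairs $s_{\psi,a}s_{\psi,-a}$ make the number exactly six. After removing these six factors we may assume that $g(0)=1$.

Let $e_1,\dots,e_6$ be an orthogonal basis with $\langle e_i,e_i\rangle=\pm1$. The $21$ projectors $\pi_{e_i}$ and $\pi_{e_i+2e_j}$, $i<j$, form a basis of the self-adjoint operators. Denote them by $\pi_k$. The $15$ commutators $[\pi_{e_i},\pi_{e_i+2e_j}]$ form a basis of the skew-adjoint operators. Denote them by $[\pi_k',\pi_k'']$. For odd polynomials $\theta_k,\vartheta_k$ put
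$$S=\prod_{k=1}^{21}e^{\theta_k\pi_k}\;\prod_{k=1}^{15}e^{\vartheta_k\pi_k'}\,e^{\lambda\pi_k''}\,e^{-\vartheta_k\pi_k'}\,e^{-\lambda\pi_k''}.$$
By the first part, $S$ is a product of $81\ell$ simple factors modulo $\lambda^\ell$.

Start with $\theta_k=\vartheta_k=0$, so that $S=1$. Suppose that
$$S^{-1}g=1+\lambda^jX+O(\lambda^{j+1}),\qquad 1\le j<\ell .$$
The condition $g^\dagger g=1$ gives $X^*=(-1)^{j+1}X$.

- If $j$ is odd, write $X=\sum c_k\pi_k$ and add $c_k\lambda^j$ to $\theta_k$.
- If $j$ is even, write $X=\sum c_k[\pi_k',\pi_k'']$ and add $c_k\lambda^{j-1}$ to $\vartheta_k$.

In both cases $S$ changes by $\lambda^jX+O(\lambda^{j+1})$. In the even case this follows from
$$e^{\vartheta\pi'}e^{\lambda\pi''}e^{-\vartheta\pi'}=1+(e^\lambda-1)\,e^{\vartheta\pi'}\pi''e^{-\vartheta\pi'} .$$
After at most $\ell-1$ such corrections, $S=g$ modulo $\lambda^\ell$. ∎

## References

[1] Bobenko A I and Schief W K 1999 Discrete indefinite affine spheres *Discrete Integrable Geometry and Physics* (Oxford: Clarendon Press) 113–138

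[2] Bochnak J, Coste M and Roy M-F 1998 *Real Algebraic Geometry* (Berlin: Springer) chapter 2

[3] Burstall F E, Cho J, Hertrich-Jeromin U, Pember M and Rossman W 2020 Discrete Ω-nets and Guichard nets via discrete Koenigs nets, arXiv:2008.01447

[4] Burstall F E and Pedit F 1995 Dressing orbits of harmonic maps *Duke Math. J.* **80** 353–382

[5] Doliwa A 2001 Discrete asymptotic nets and W-congruences in Plücker line geometry *J. Geom. Phys.* **39** 9–29

[6] Doliwa A, Nieszporski M and Santini P M 2001 Asymptotic lattices and their integrable reductions I: the Bianchi and the Fubini–Ragazzi lattices, arXiv:nlin/0104070

[7] Doliwa A and Santini P M 2000 The symmetric, D-invariant and Egorov reductions of the quadrilateral lattice *J. Geom. Phys.* **36** 60–102

[8] Donaldson N, Fox D and Goertsches O 2008 Generators for rational loop groups and geometric applications, arXiv:0803.0029

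[9] Ferapontov E V 1999 Integrable systems in projective differential geometry, arXiv:math/9903150

[10] Fubini G 1916 Su una classe di congruenze W di carattere proiettivo *Rend. Lincei* (5) **25** 144–148

[11] Ganzha E I and Tsarev S P 1996 An algebraic formula for superposition and the completeness of the Bäcklund transformations of (2+1)-dimensional integrable systems *Russian Math. Surveys* **51** 1200–1202

[12] Goertsches O 2009 Generating rational loop groups with noncompact reality conditions, arXiv:0910.1687

[13] McCarthy A and Schief W K 2018 Discrete projective minimal surfaces, arXiv:1801.08428

[14] Nieszporski M 2002 On a discretization of asymptotic nets *J. Geom. Phys.* **40** 259–276

[15] Nieszporski M *Weingarten congruences as a source of integrable systems* PhD thesis (in Polish), as cited in [6]

[16] Ragazzi E 1921 Sopra una classe di trasformazioni delle superficie isotermo-assintotiche ed il loro teorema di permutabilità *Rend. Palermo* **45** 200–210

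[17] Sakhnovich A L 2010 On the GBDT version of the Bäcklund–Darboux transformation and its applications to linear and nonlinear equations and Weyl theory *Math. Model. Nat. Phenom.* **5** 340–389

[18] Sauer R 1970 *Differenzengeometrie* (Berlin: Springer)

[19] Schief W K 2003 Lattice geometry of the discrete Darboux, KP, BKP and CKP equations. Menelaus' and Carnot's theorems *J. Nonlinear Math. Phys.* **10** (suppl. 2) 194–208

[20] Schief W K and Szereszewski A 2018 Surface theory in discrete projective differential geometry. I. A canonical frame and an integrable discrete Demoulin system, arXiv:1801.08339

[21] Terng C-L and Uhlenbeck K 2000 Bäcklund transformations and loop group actions *Comm. Pure Appl. Math.* **53** 1–75
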